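\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{All the integrable cases in the Lorenz model with $n$ modes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all the real parameters for which the Lorenz model with $n$ modes and arbitrary matrix coefficients has only single-valued solutions. There are five families, and their solutions are meromorphic. The case $\sigma=0$, $b=1$ of Yee and Conte is the only dissipative one that survives when the modes have different frequencies. We integrate it for every $n$. For $n=2$ it gives the third Painlev\'e equation with two free parameters.
\end{abstract}

\noindent\textit{Keywords}: Lorenz model, Painlev\'e property, first integrals, Lax pair, third Painlev\'e equation.

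\section{Introduction}

The Lorenz model \cite{Lorenz}
\begin{equation}\label{L1}
X'=\sigma(Y-X),\qquad Y'=rX-Y-XZ,\qquad Z'=XY-bZ
\end{equation}
passes the Painlev\'e test at four points,
\begin{equation}\label{four}
(b,\sigma,b\sigma r)=(1,\tfrac12,0),\quad(2,1,\tfrac29),\quad(0,\tfrac13,0),\quad(1,0,0).
\end{equation}
The first three were integrated by Segur \cite{Segur}. Yee and Conte \cite{YC} gave a meaning to the fourth by a scaling, and solved it with a special third Painlev\'e function.\footnote{The third point is misprinted as $(1,1/3,0)$ in the arXiv version of \cite{YC}.} The test leaves no other candidate, so further cases can only be found in a larger model.

We let $n\ge1$ modes share the variable $z$, with arbitrary linear couplings:
\begin{equation}\label{L}
x'=y-\Sigma x,\qquad y'=Rx-\Gamma y-zx,\qquad z'=x\cdot y-bz+\rho .
\end{equation}
Here $t,z\in\C$, $x,y\in\C^n$ and $x\cdot y=\sum x_jy_j$. The $n\times n$ matrices $\Sigma,\Gamma,R$ and the numbers $b,\rho$ are real constants. The model (\ref{L1}) is the case $n=1$, $(\Sigma,\Gamma,R,\rho)=(\sigma,1,\sigma r,0)$, with $(x,y,z)=(X,\sigma Y,\sigma Z)$. In these variables $\sigma=0$ is an ordinary value. The complex Lorenz model \cite{FGM} is contained in the case $n=2$.

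We write $M_s$ and $M_a$ for the symmetric and antisymmetric parts of a matrix $M$, identify numbers with scalar matrices, and put
\[
K=\tfrac12(\Sigma+\Gamma),\qquad \Lambda=K^2-\Gamma\Sigma+R .
\]

\begin{theorem}
For every $n\ge1$, the following are equivalent.
\begin{enumerate}
\item[(a)] No solution of (\ref{L}) is changed by analytic continuation along a closed path.
\item[(b)] Every solution of (\ref{L}) extends meromorphically to $\C$.
\item[(c)] $\Sigma_s=\sigma$ and $\Gamma_s=\gamma$ are scalar, $[K,\Lambda]=0$, and one of the following holds:
\[
\begin{array}{llll}
{\rm I}:&\gamma\ne0,&(\sigma,b)=(\gamma/2,\gamma),&\Lambda=\rho/b+\gamma^2/16;\\
{\rm II}:&\gamma\ne0,&(\sigma,b)=(\gamma,2\gamma),&\Lambda=\rho/b+\gamma^2/9;\\
{\rm III}:&\gamma\ne0,&(\sigma,b)=(\gamma/3,0),&\Lambda\ \text{scalar},\ \rho=0;\\
{\rm IV}:&\gamma\ne0,&(\sigma,b)=(0,\gamma),&\Lambda=\rho/b+(b/2+W)^2,\ W^T=-W;\\
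{\rm V}:&\gamma=0,&(\sigma,b)=(0,0),&\Lambda^T=\Lambda .
\end{array}
\]
\end{enumerate}
\end{theorem}

For (\ref{L1}), cases I--IV are the four points (\ref{four}). In Segur's cases I--III the modes are identical in a rotating frame, and each motion is that of a model with $n\le2$. Case V has no dissipation. The Yee--Conte case IV behaves differently: it contains an arbitrary real antisymmetric matrix $W$, that is, $\lfloor n/2\rfloor$ arbitrary frequencies.

Some parts of the list are known.
\begin{itemize}
\item The complex Lorenz model with $\sigma\neq0$ was studied by Roekaerts \cite{Roe}, and its case I by Flessas and Leach \cite{FL}.
\item Case V is Garnier's system for $\rho=0$ and a vector second Painlev\'e equation for $\rho\ne0$. Lax pairs for it are known \cite{AS,Sin}. Adler and Sokolov \cite{AS} also obtain vector Painlev\'e equations containing an antisymmetric matrix, by reducing the vector mKdV equations.
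\item For $n=2$, the third Painlev\'e equation found below is the one familiar from similarity reductions of the Maxwell--Bloch equations, see \cite{LM} and references therein.
\end{itemize}
To our knowledge, the classification for arbitrary $n$ and arbitrary matrices is new, as is the extension IV of the Yee--Conte case to every $n$.

The implication (b)$\Rightarrow$(a) is clear. Section \ref{sec:nec} proves (a)$\Rightarrow$(c), and Sections \ref{sec:IV} and \ref{sec:other} prove (c)$\Rightarrow$(b). When $\gamma\neq0$, a rescaling of time allows us to take $\gamma=1$ whenever convenient.

\section{Necessary conditions}\label{sec:nec}

Assume (a). Give $\mathbf x=(x,y,z)$ the weights $D=\mathrm{diag}(1,2,2)$, and write (\ref{L}) as $\mathbf x'=\sum_{i=0}^3F_i(\mathbf x)$ with
\[
F_0=(y,-zx,x\cdot y),\quad F_1=(-\Sigma x,-\Gamma y,-bz),\quad F_2=(0,Rx,0),\quad F_3=(0,0,\rho).
\]
Consider a series $\mathbf x=t^{-D}\sum_{j\ge0}\mathbf v_jt^j$ with
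\[
\mathbf v_0=(a,-a,-2),\qquad a\in\C^n,\quad a\cdot a=-4 .
\]
Its coefficients obey a recurrence $(j-\mathcal K)\mathbf v_j=\mathbf r_j(\mathbf v_0,\dots,\mathbf v_{j-1})$, where $\mathcal K=D+F_0'(\mathbf v_0)$. The next lemma is Painlev\'e's $\alpha$-method.

\begin{lemma}\label{alpha}
Every solution $\mathbf v_1,\dots,\mathbf v_{j-1}$ of the first $j-1$ steps of the recurrence extends to step $j$.
\end{lemma}

\begin{proof}
Put $\mathbf x=t^{-D}\mathbf v$ and $t=\epsilon\tau$. Then $\tau\mathbf v_\tau=D\mathbf v+\sum(\epsilon\tau)^iF_i(\mathbf v)$, and at $\epsilon=0$ this has the constant solution $\mathbf v_0$. So, for small $\epsilon$, the solution with $\mathbf v(1)=\sum_{i<j}\epsilon^i\mathbf v_i$ can be continued once around $|\tau|=1$, holomorphically in $\epsilon$. It satisfies
\[
\mathbf v=\sum_{i<j}(\epsilon\tau)^i\mathbf v_i+\epsilon^j\mathbf f+O(\epsilon^{j+1}),\qquad
\tau\mathbf f_\tau=\mathcal K\mathbf f+\tau^j\mathbf r_j,\quad \mathbf f(1)=0 .
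\]
If step $j$ has no solution, some linear form $\ell$ satisfies $\ell\circ(j-\mathcal K)=0$ and $\ell(\mathbf r_j)=1$. Then $\ell(\mathbf f)=\tau^j\log\tau$. For small $\epsilon\ne0$ this contradicts (a).
\end{proof}

Eliminating $y$ and setting $x=e^{-Kt}\psi$, $u=-z$, we obtain
\begin{align}
\psi''&=(e^{Kt}\Lambda e^{-Kt}+u)\psi,\label{psi}\\
u'+bu+\rho&=-x\cdot x'-x\cdot\Sigma x.\label{u}
\end{align}
The recurrence is equivalent, order by order, to the one for
\[
\psi=\frac at+\psi_1+\psi_2t+\psi_3t^2+\psi_4t^3+\cdots,\qquad
u=\frac2{t^2}+\frac pt+u_2+u_3t+u_4t^2+\cdots,
\]
where $p=u_1$. At order $j$ the new unknowns enter only through $j(j-3)\psi_j-u_ja$ and $(j-2)(u_j+a\cdot\psi_j)$. Hence $u_2$ and the part of $\psi_3$ orthogonal to $a$ are free, and there are compatibility conditions at $j=2,3,4$. By Lemma \ref{alpha}, these conditions hold for all $a$ and all values of the free coefficients.

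Put $\tilde\Lambda=\Lambda+u_2$, $\Lambda_1=[K,\Lambda]$ and $\Lambda_2=\frac12[K,\Lambda_1]$. Equation (\ref{psi}) gives
\begin{align}
&\psi_1=-\tfrac12pa,\qquad \psi_2=(\tfrac14p^2-\tfrac12\tilde\Lambda)a,\label{o12}\\
&(\Lambda_1-p\tilde\Lambda+u_3+\tfrac14p^3)a=0,\label{o3}\\
&4\psi_4=p\psi_3+\tilde\Lambda\psi_2+(\Lambda_1+u_3)\psi_1+(\Lambda_2+u_4)a.\label{o4}
\end{align}
In particular $x=a/t-(K+p/2)a+O(t)$. We write $\av M=(a\cdot Ma)/(a\cdot a)$.

\paragraph{The matrix $\Gamma_s$ is scalar.}
Add to $\psi_3$ a vector $\alpha$ with $\alpha\cdot a=0$, and add a number $\delta$ to $u_4$. By (\ref{o4}), $\psi_4$ changes by $(p\alpha+\delta a)/4$. To leading order, $x\cdot x$ then changes by $-2(\delta+2\alpha\cdot K_sa)t^2$, and $x\cdot\Sigma x$ by $2(\alpha\cdot\Sigma_sa)t$.

The coefficient of $t$ in (\ref{u}) therefore changes by $2\delta$ on the left and by $2\delta+2\alpha\cdot\Gamma_sa$ on the right. So $\alpha\cdot\Gamma_sa=0$ for all such $\alpha$. Thus every non-isotropic vector is an eigenvector of $\Gamma_s$, and $\Gamma_s=\gamma$ is scalar.

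\paragraph{The matrix $\Sigma_s$ is scalar.}
With $T=\Sigma_s-b/2$, the function $v=z-x\cdot x/2$ obeys $v'+bv=x\cdot Tx+\rho$. It has at most a simple pole, with residue $-3p-4\av K$. The coefficients of $t^{-2}$ and $t^{-1}$ in this equation give
\[
-3p-4\av K=4\av T,\qquad b\av T=2\av{TK}+p\av T .
\]
Since $2\av K=\av T+b/2+\gamma$, it follows that
\begin{equation}\label{pT}
p=-2\av T-\tfrac13(b+2\gamma),\qquad 2\av T^2=\av{2TK-\tfrac13(4b+2\gamma)T}.
\end{equation}
By homogeneity, the second relation is a polynomial identity in $a$, which shows that $a\cdot a$ divides $(a\cdot Ta)^2$. Evaluating it at the isotropic vectors $e_j\pm ie_l$ gives $T_{jj}=T_{ll}$ and $T_{jl}=0$ for $j\neq l$. Hence $\Sigma_s=\sigma$ is scalar, and (\ref{pT}) becomes
\begin{equation}\label{Q2}
p=\tfrac23(b-3\sigma-\gamma),\qquad Q_2\equiv(b-2\sigma)(b+3\sigma-\gamma)=0 .
\end{equation}

\paragraph{The condition at $j=3$.}
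Now $p$ does not depend on $a$, and (\ref{o3}) shows that $[K,\Lambda]-p\Lambda$ is scalar. The traceless part $N$ of $\Lambda$ therefore satisfies $[K_a,N]=pN$. Commutation with a real antisymmetric matrix is skew for the scalar product $\mathrm{tr}(M^TN)$, so it has no nonzero real eigenvalue. Hence $pN=0$, that is,
\begin{equation}\label{Q3}
[K,\Lambda]=0,\qquad \text{and $\Lambda$ is scalar if $p\ne0$.}
\end{equation}

\paragraph{The condition at $j=4$.}
Put
\[
k=\sigma+\gamma,\qquad d=\gamma-\sigma,\qquad c=d+\tfrac12p,\qquad \eta=u_2+\av\Lambda .
\]
The number $\eta$ is free, and (\ref{o3}) gives $u_3=p\eta-p^3/4$. Let $f=-\psi\cdot\psi/4=\sum f_jt^{j-2}$ and $c_3=(a\cdot\psi_3)/(a\cdot a)$. From (\ref{o12}) and (\ref{o4}),
\begin{gather*}
f_2=\tfrac34p^2-\eta,\qquad f_3=2c_3-\tfrac14p^3+\tfrac12p\eta,\\
4f_4=-pf_3+\tfrac14p^4-p^2\eta-2\av{\Lambda_a\Lambda}+2u_4 .
\end{gather*}
The term $\av{\Lambda_a\Lambda}$ comes from $\av{\tilde\Lambda^T\tilde\Lambda}-\av{\tilde\Lambda^2}=-2\av{\Lambda_a\Lambda}$.

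Since $x\cdot x=e^{-kt}\psi\cdot\psi$, equation (\ref{u}) reads $e^{kt}(u'+bu+\rho)=2(f'-df)$. Its coefficients of $t^0$ and $t^1$ are
\begin{align*}
h+kbp+\tfrac12k^2(2b-p)-\tfrac23k^3&=2f_3-2df_2,\\
2u_4+bu_3+kh+\tfrac12k^2bp+\tfrac16k^3(2b-p)-\tfrac16k^4&=4f_4-2df_3,
\end{align*}
where $h=u_3+bu_2+\rho=(p+b)\eta-p^3/4+\rho-b\av\Lambda$. The coefficient $u_4$ cancels, and eliminating $f_3$ leaves
\begin{equation}\label{Q4}
Q_4\equiv C\eta+(k+c)(\rho-b\av\Lambda)+2\av{\Lambda_a\Lambda}+C_0=0,
\end{equation}
with
\begin{align*}
C&=bp+(k+c)(p+b)-2cd+p^2=(b-\sigma-\gamma)(b-6\sigma+2\gamma)+\tfrac23Q_2,\\
C_0&=-\tfrac14(b+k+c+p)p^3+\tfrac32cdp^2+bp(\tfrac12k^2+ck)\\
&\qquad+(2b-p)(\tfrac16k^3+\tfrac12ck^2)-\tfrac16k^4-\tfrac23ck^3 .
\end{align*}
Because $\eta$ is free, $C=0$. The solutions of $Q_2=C=0$, with $\gamma$ scaled to $1$ when it is not zero, are as follows.
\[
\begin{array}{c|ccc|ccc}
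&\sigma&\gamma&b&p&k+c&C_0\\\hline
{\rm I}&1/2&1&1&-1&3/2&3/32\\
{\rm II}&1&1&2&-4/3&4/3&8/27\\
{\rm III}&1/3&1&0&-4/3&4/3&0\\
{\rm IV}&0&1&1&0&2&1/2\\
{\rm V}&0&0&0&0&0&0
\end{array}
\]

In cases I--III, $\Lambda$ is scalar by (\ref{Q3}), and (\ref{Q4}) gives $b\Lambda-\rho=1/16$, $2/9$ and $0$ respectively.

In case IV, (\ref{Q4}) for all $a$ means that
\[
\Lambda_s=\rho+\tfrac14+(\Lambda_a\Lambda)_s=\rho+\tfrac14+\Lambda_a^2+\tfrac12[\Lambda_a,\Lambda_s].
\]
The matrix $M=\Lambda_s-\rho-\frac14-\Lambda_a^2$ thus satisfies $[\Lambda_a,M]=2M$, and it vanishes by the argument used for (\ref{Q3}). Hence $\Lambda=\rho+(\frac12+\Lambda_a)^2$.

In case V, $(\Lambda_a\Lambda)_s=0$. Taking the trace gives $\mathrm{tr}\,\Lambda_a^2=0$, so $\Lambda_a=0$. This proves (c).

\paragraph{Remark.}
No new case arises if the first equation of (\ref{L}) is replaced by $x'=Sy-\Sigma x$, with $S$ real, symmetric and invertible. Let $a$ and $a_1$ be orthogonal eigenvectors of $S$ with eigenvalues $s$ and $s_1$, and let $a\cdot a=-4$. The limit $\epsilon=0$ of Lemma \ref{alpha} has the solution $x=a/t$, $z=-2/(st^2)$. Its variation $\phi\,a_1$ obeys $\phi''=2(s_1/s)\phi/t^2$, and (a) forces $\phi$ to be single-valued. So $2s_1/s=j(j+1)$ for an integer $j\ge1$, whence $s_1/s\ge1$. By symmetry $s_1=s$. Thus $S$ is scalar and can be scaled to $1$.

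\section{Integration for $\sigma=0$, $b=\gamma\neq0$}\label{sec:IV}

In case IV, subtract $\rho/b$ from $z$ and take $e^{-(b/2+W)t}\psi$ as the new $x$. This changes $x$ by a time-dependent rotation. With $\Omega=-2W$, equations (\ref{psi})--(\ref{u}) become
\begin{equation}\label{NF}
x'=y,\qquad y'=(\Omega-b)y-zx,\qquad z'=x\cdot y-bz,\qquad \Omega^T=-\Omega .
\end{equation}
For $n=1$ and $b=1$ this is the system of \cite{YC}. Let $\mathbf e$ be the last basis vector of $\C^{n+1}$, and put
\[
q=e^{bt}\begin{pmatrix}y\\z\end{pmatrix},\qquad B=\begin{pmatrix}\Omega&-x\\x^T&0\end{pmatrix}.
\]
Then (\ref{NF}) is equivalent to
\begin{equation}\label{top}
q'=Bq,\qquad B'=e^{-bt}(\mathbf e\,q^T-q\,\mathbf e^T).
\end{equation}
These are the equations of a totally symmetric heavy top in dimension $n+1$, in a gravitational field proportional to $e^{-bt}$. The Lax pair below is modelled on those of the autonomous top \cite{RS} and of the vector sine-Gordon equation \cite{MPW}.

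\paragraph{First integrals.}
For every $\mu$, the polynomial
\[
\Pi(\mu)=q\cdot\mathrm{adj}(\mu-B)\,q=-\det\begin{pmatrix}\mu-B&q\\q^T&0\end{pmatrix}
\]
is a first integral. Indeed, the variation $(\delta q,\delta B)=(Bq,0)$ is an infinitesimal rotation of the pair $(q,B)$. The variation $\delta B=\mathbf eq^T-q\mathbf e^T$ is removed by row and column operations on the determinant.

The leading coefficient of $\Pi$ is
\[
I_0=e^{2bt}(y\cdot y+z^2),
\]
which for $n=1$ is the integral used in \cite{YC}. Since $\Pi(-\mu)=(-1)^n\Pi(\mu)$, we obtain $m+1$ integrals, where $m=\lfloor n/2\rfloor$.

These integrals are independent if $\Omega$ has eigenvalues $\pm i\omega_1,\dots,\pm i\omega_m$ with the $\omega_j^2$ distinct and nonzero. To see this, restrict to $t=0$, $x=0$, where
\[
\Pi(\mu)=\det(\mu-\Omega)\Big(z^2+y_{(0)}\cdot y_{(0)}+\sum_{j=1}^m\frac{\mu^2\,y_{(j)}\cdot y_{(j)}}{\mu^2+\omega_j^2}\Big).
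\]
Here $y_{(0)}$ and $y_{(j)}$ are the components of $y$ in the kernel and in the invariant planes of $\Omega$. The integrals and the $m$ rotations commuting with $\Omega$ then lower the order from $2n+1$ to $2(n-m)$.

\paragraph{The general solution.}
The following lemma combines two known ideas: the solution of Lax equations by factorization \cite{RS}, and the Fredholm proof of the Painlev\'e property \cite{Miwa,BS}. In this form it needs no Stokes data and no assumption on eigenvalues. This matters because our leading matrices have repeated eigenvalues.

\begin{lemma}\label{fact}
Let $U=\mu U_1(t)+U_0(t)$ and $L=U+V(t)/\mu$ be square matrices, holomorphic near $t=0$, such that
\begin{equation}\label{lax}
L_t=[U,L]+\varepsilon(\mu)U_\mu,
\end{equation}
where $\varepsilon(\mu)=-b\mu$ or $\varepsilon(\mu)=\rho/\mu$, with a complex constant $b$ or $\rho$. Then $U_0$ extends meromorphically to $\C$.
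\end{lemma}

\begin{proof}
The flow of $\dot\mu=\varepsilon(\mu)$ is $\varphi_t(\mu)=\mu e^{-bt}$ or $\varphi_t(\mu)=\mu(1+2\rho t/\mu^2)^{1/2}$. Fix $t_*>0$, and take $r_*$ so large that $\varphi_t(\mu)/\mu$ is holomorphic and nonzero for $|t|<t_*$ and $r_*/2<|\mu|\le\infty$. Put $L_0(\mu)=L(0,\mu)$, and define $G$ and $G_+$ by
\begin{equation}\label{G}
\partial_tG=L_0(\varphi_t(\mu))\,G,\qquad \partial_tG_+=UG_+,\qquad G|_{t=0}=G_+|_{t=0}=1 .
\end{equation}
The matrix $G$ depends only on the initial data. It is holomorphic and invertible for $|t|<t_*$ and $r_*/2<|\mu|<\infty$. The matrix $G_+$ is defined for small $t$ and is entire in $\mu$.

We have the identities
\[
\varepsilon\,\partial_\mu G=L_0(\varphi_t)G-GL_0,\qquad \varepsilon\,\partial_\mu G_+=LG_+-G_+L_0 .
\]
In each of them, the difference of the two sides vanishes at $t=0$ and solves the corresponding linear equation (\ref{G}). For $G$ this follows from $\varepsilon\,\partial_\mu\varphi_t=\partial_t\varphi_t$, and for $G_+$ from (\ref{lax}). Consequently $G_-=G_+G^{-1}$ satisfies
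\[
(\partial_t-\varepsilon\,\partial_\mu)G_-=-\mu^{-1}VG_-,\qquad G_-|_{t=0}=1 .
\]
Along the characteristic $\mu=\varphi_{-t}(\nu)$, this is a linear differential equation whose coefficient is holomorphic at $\nu=\infty$ and vanishes there. So, for small $t$, $G_-=1+H$, where $H$ is holomorphic for $r_*/2<|\mu|\le\infty$ and vanishes at infinity.

On matrix functions in $L^2$ of the circle $|\mu|=r_*$, let $P_-$ be the projection onto the negative powers of $\mu$, and let $P_+=1-P_-$. From $(1+H)G=G_+$ we get $P_-(HG)=-P_-G$. Multiplying on the right by $G^{-1}$ and applying $P_-$ gives
\begin{equation}\label{fred}
(1-\mathcal C_t)H=-P_-\big((P_-G)G^{-1}\big),\qquad \mathcal C_tH=P_-\big(P_+(HG)\,G^{-1}\big).
\end{equation}
On the range of $P_-$, the map $H\mapsto P_+(HG)$ is a Hankel operator with analytic symbol. Hence $\mathcal C_t$ is compact. It is holomorphic for $|t|<t_*$, and $\mathcal C_0=0$.

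By the analytic Fredholm theorem \cite[Theorem VI.14]{ReedSimon}, if $\mathcal C_t$ is a holomorphic family of compact operators on a connected domain and $1-\mathcal C_t$ is invertible at one point, then $(1-\mathcal C_t)^{-1}$ is meromorphic. Thus $H$ extends meromorphically to $|t|<t_*$. So do
\begin{equation}\label{sol}
g(t)=G_+(t,0)=\frac1{2\pi i}\oint_{|\mu|=r_*}(1+H)\,G\,\frac{{\rm d}\mu}{\mu}
\qquad\text{and}\qquad U_0=g'g^{-1},
\end{equation}
since $g(0)=1$. Finally, $t_*$ was arbitrary.
\end{proof}

For $\mathbf a\in\C^{n+1}$, define the matrices of size $n+2$
\[
\hat{\mathbf a}=\begin{pmatrix}0&\mathbf a\\\mathbf a^T&0\end{pmatrix},\qquad \tilde B=\begin{pmatrix}B&0\\0&0\end{pmatrix}.
\]
They satisfy $[\tilde B,\hat q]=\widehat{Bq}$ and $[\hat{\mathbf e},\hat q]=\mathrm{diag}(\mathbf eq^T-q\mathbf e^T,0)$. Hence (\ref{top}) is exactly (\ref{lax}) with
\[
U=\mu e^{-bt}\hat{\mathbf e}+\tilde B,\qquad V=\hat q,\qquad \varepsilon=-b\mu .
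\]
By Lemma \ref{fact}, $x$ is meromorphic on $\C$, and so is $y=x'$. If $x\not\equiv0$, the relation $zx=(\Omega-b)y-y'$ shows that $z$ is meromorphic. If $x\equiv0$, then $z=z(0)e^{-bt}$. This proves (b) in case IV.

The proof also gives the general solution by linear operations alone. One solves the first equation (\ref{G}), then the Fredholm equation (\ref{fred}), and reads $x$ from (\ref{sol}). Here $r_*=1$ serves for all $t$.

\paragraph{The case $n=2$.}
Let $\Omega=\left(\begin{smallmatrix}0&-\omega\\\omega&0\end{smallmatrix}\right)$. Besides $I_0$, the system (\ref{NF}) has the integral
\[
I_1=e^{bt}(\omega z-x_1y_2+x_2y_1).
\]
Put $x_\pm=x_1\pm ix_2$, $y_\pm=y_1\pm iy_2$ and $\theta=b-i\omega$. When $y_+\not\equiv0$, set $w=y_+/x_+=x_+'/x_+$. The two integrals give
\[
x_+y_-=z'+\theta z+iI_1e^{-bt},\qquad y_+y_-=I_0e^{-2bt}-z^2 .
\]
Together with $y_+'=-\theta y_+-zx_+$, these yield
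\[
z=-w'-w^2-\theta w,\qquad w\,(z'+\theta z+iI_1e^{-bt})=I_0e^{-2bt}-z^2 .
\]
Eliminating $z$, we find
\begin{equation}\label{P3}
w''=\frac{w'^2}{w}+w^3+(b-i\omega)w^2+iI_1e^{-bt}-\frac{I_0e^{-2bt}}{w}.
\end{equation}
In the variable $\xi=e^{-bt}$ this is the third Painlev\'e equation. In the normalization of \cite{YC}, its four parameters are $4b^{-2}(b-i\omega,\ iI_1,\ 1,\ -I_0)$. The two essential ones vary with $\omega/b$ and $I_1/(b\sqrt{I_0})$, and the case of \cite{YC} lies in the slice $\omega=I_1=0$.

In the complex Lorenz model \cite{FGM} one has $\Sigma=\sigma$, $\Gamma=1-i\Delta$, $R=\sigma r=R_1+iR_2$ and $\rho=0$, where $i$ acts as a quarter turn of $\mathbb R^2$. Case IV is then the two-parameter family
\[
\sigma=0,\qquad b=1,\qquad R_1=R_2(\Delta-R_2),
\]
with $\omega=\Delta-2R_2$.

\section{Integration for the four other cases}\label{sec:other}

Since $x=e^{-Kt}\psi$ and $y=x'+\Sigma x$, it is enough to show that $\psi$ and $z$ are meromorphic.

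\paragraph{Case V.}
The equations are
\begin{equation}\label{gar}
\psi''=(\Lambda-v-\tfrac12\psi\cdot\psi)\psi,\qquad v'=\rho,\qquad z=v+\tfrac12\psi\cdot\psi .
\end{equation}
In blocks of sizes $(n,1)$, take $U_1=\frac12\mathrm{diag}(1,-1)$ and
\[
U_0=\begin{pmatrix}0&\psi\\-\frac14\psi^T&0\end{pmatrix},\qquad
V=\begin{pmatrix}\frac14\psi\psi^T-\Lambda+\frac12v&\psi'\\[2pt]\frac14\psi'^T&-\frac14\psi\cdot\psi-\frac12v\end{pmatrix}.
\]
Because $\Lambda$ is symmetric, (\ref{gar}) gives $U_0'=[U_1,V]$ and $V'=[U_0,V]+\rho U_1$. This is (\ref{lax}) with $\varepsilon=\rho/\mu$, a Lax pair of the known type \cite{AS,Sin}. By Lemma \ref{fact}, $\psi$ is meromorphic, and hence so is $z$. The argument holds for complex $\rho$ as well.

\medskip
In the remaining cases $\Lambda$ is scalar and we take $\gamma=1$. The vector $\chi=e^{-kt/2}\psi$ satisfies
\begin{equation}\label{chi}
\chi''+k\chi'+(\tfrac14k^2-\Lambda+z)\chi=0,\qquad z'+bz-\rho=\chi\cdot\chi'+\sigma\chi\cdot\chi .
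\end{equation}
In particular, $\chi$ stays in the span of $\chi(0)$ and $\chi'(0)$.

\paragraph{Cases I and II.}
Here $b=2\sigma$, so $z=\rho/b+\frac12\chi\cdot\chi+Ie^{-bt}$ with $I$ constant. With $\nu=k/3$, both cases have $\frac14k^2-\Lambda+\rho/b=2\nu^2$. As for $n=1$ \cite{Segur}, put $s=e^{-\nu t}$ and $\chi=\nu s\,\Phi(s)$. Then
\[
\Phi_{ss}+\big(\tfrac12\Phi\cdot\Phi+I\nu^{-2}s^{b/\nu-2}\big)\Phi=0 .
\]
The exponent $b/\nu-2$ equals $0$ in case I and $1$ in case II. So this is an instance of (\ref{gar}), and $\Phi$ is meromorphic in $s$. Hence $\chi$ and $z$ are meromorphic in $t$.

\paragraph{Case III.}
Put $\zeta=z+\frac14k^2-\Lambda$, $\mathcal M=\chi\cdot\chi$ and $\mathcal E=\chi'\cdot\chi'$. Equations (\ref{chi}) give
\[
\zeta'=\tfrac12\mathcal M'+\tfrac13\mathcal M,\qquad
\mathcal E'=-\tfrac83\mathcal E-\zeta\mathcal M',\qquad
\mathcal M''=2\mathcal E-\tfrac43\mathcal M'-2\zeta\mathcal M .
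\]
Differentiation shows that there are constants $J_1,J_2$ with
\begin{equation}\label{J}
\mathcal E+\tfrac23\mathcal M'+\zeta\mathcal M-\tfrac14\mathcal M^2=J_1e^{-4t/3},\qquad
\mathcal E\mathcal M-\tfrac14\mathcal M'^2=J_2e^{-8t/3}.
\end{equation}
If $\mathcal M\equiv0$, then $\zeta$ is constant and $\chi$ is entire. Otherwise
\begin{equation}\label{D7}
\mathcal M''=\frac{\mathcal M'^2}{\mathcal M}-\tfrac12\mathcal M^2-2J_1e^{-4t/3}+\frac{4J_2e^{-8t/3}}{\mathcal M}.
\end{equation}
For all complex constants $c_j$, every local solution of
\[
w''=w'^2/w+c_1w^2+c_2w^3+c_3e^t+c_4e^{2t}/w
\]
is meromorphic on $\C$ \cite{HL}. So $\mathcal M$ is meromorphic, and by (\ref{J}) so is $\zeta$.

It remains to show that $\chi$ does not branch at a pole $t_0$ of $\zeta$. By the equation for $\zeta'$, the point $t_0$ is a pole of $\mathcal M$. Then (\ref{D7}) gives $\mathcal M\sim-4(t-t_0)^{-2}$, and so $\zeta\sim-2(t-t_0)^{-2}$. The scalar equation $\phi''+\frac43\phi'+\zeta\phi=0$ therefore has a regular singularity at $t_0$, with exponents $-1$ and $2$. It has a basis $\phi_1\sim(t-t_0)^{-1}$, $\phi_2\sim(t-t_0)^2$ with monodromy $\phi_1\mapsto\phi_1+\kappa\phi_2$, $\phi_2\mapsto\phi_2$.

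Write $\chi=a\phi_1+\alpha\phi_2$. The leading term of $\mathcal M$ gives $a\cdot a=-4$. After $j$ turns around $t_0$, $\chi$ becomes $\chi+j\kappa\phi_2a$, while $\chi\cdot\chi=\mathcal M$ is unchanged. The coefficient of $j^2$ gives $\kappa=0$. Hence $\chi$ is meromorphic, and the theorem is proved. \qed

\section{Conclusion}

The real Lorenz model with $n$ modes has the Painlev\'e property exactly in the five families I--V. The isolated point found by Yee and Conte is the first member of a sequence of integrable dissipative systems (\ref{NF}) of order $2n+1$, each with $\lfloor n/2\rfloor$ arbitrary frequencies. For $n\le2$ they are solved by the third Painlev\'e equation, and for every $n$ by the linear equations (\ref{G}) and (\ref{fred}).

Two questions are not settled here. First, the reality of the coefficients was used to exclude nilpotent couplings in (\ref{Q3}) and (\ref{Q4}), so the list for complex matrices may be longer. Second, for $n\ge3$ and distinct nonzero frequencies the reduced system has order $2\lceil n/2\rceil\ge4$, and we have not proved that its solutions cannot be expressed with transcendents of lower order.

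\end{document}
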